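\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathsf{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jz}{\langle\zeta\rangle}

\begin{document}

\title{Solitons supported by dissipation: global stability at zero scattering length\\ and planar instability at any other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on the stationary waves that an inward flux sustains against nonlinear losses. At zero scattering length, in two and three dimensions, every incoming wave of any size and angular shape supports exactly one such state. This state attracts all its square-integrable perturbations, and the lifetime of a large truncated state is found exactly. In two dimensions any nonzero scattering length, however small and of either sign, destabilizes every radial or vortex state whose distant rings have nonzero contrast. For these states the stability thresholds reported from numerical computations do not exist.
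\end{abstract}

\maketitle

A wave can keep its shape in an absorbing medium if its tails carry a flux that refills its center. Porras \emph{et al.} found such waves in optical media with multiphoton absorption \cite{P04}. Alexandrescu and P\'erez-Garc\'{\i}a found them in Bose-Einstein condensates with three-body recombination, in two and three dimensions and for either sign of the scattering length \cite{AP}. Their simulations of truncated states showed long-lived cores and no azimuthal breakup. They left open whether the instability is absent or only slower than the depletion of the cloud.

Later work on this question has been numerical. A converging wave was seen to select the stationary state with the same incoming amplitude \cite{P14,P15}. States without circular symmetry were found, and were conjectured to exist for every superposition of incoming Bessel waves \cite{P17}. Computed spectra led to the conclusion that planar states, including vortices, are truly stable when the cubic coefficient is below a positive threshold \cite{P15,P16}.

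The closest rigorous results concern the existence of nonlinear Helmholtz waves. They include solutions with small incoming data \cite{Gut,GHSZ}, and solutions with large data for certain spatially localized nonlinearities \cite{CEW}. They do not address the dynamics.

In this letter we show that the answer depends discontinuously on the scattering length. When it vanishes, the losses make the flow a contraction, and we prove existence, uniqueness, stability and the selection law for all amplitudes. When it does not vanish, the incoming and outgoing parts of a planar state act as counterpropagating pumps. Such pumps are known to oscillate spontaneously in a Kerr slab once the product of intensity and length exceeds a threshold \cite{YP,FP}. In the plane the intensity decays as $1/r$, so this product is infinite. We will prove that the threshold is indeed zero.

We start from the Gross-Pitaevskii equation of Ref.~\cite{AP}, with cubic coefficient $g_0$ and loss coefficient $\gamma<0$, in the frame of a state of frequency $\delta>0$. We measure time, length and density in units of $\delta^{-1}$, $(2\delta)^{-1/2}$ and $(\delta/|\gamma|)^{1/2}$. This gives
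\begin{equation}\label{gp}
i\psi_t+\Delta\psi+\psi=g|\psi|^2\psi-iF(\psi),\qquad F(\psi)=|\psi|^{p-2}\psi,
\end{equation}
with $p=6$ and $g=g_0/\sqrt{\delta|\gamma|}$. In dimension $d=3$ we keep $p=6$. For $d=2$ we allow every even $p\ge6$, which includes the optical model of Ref.~\cite{P16}.

The planar states of Refs.~\cite{P04,AP,P16} are the nonzero regular stationary solutions
\begin{equation}\label{state}
U=R(r)e^{is\theta},\qquad s\in\mathbb{Z},\qquad R(r)=O(r^{-1/2}),
\end{equation}
with $R$ complex. We first need their tails. The function $Z=\sqrt r R$ is bounded and satisfies $Z''+Z=g|Z|^2Z/r+O(r^{-2})$, so $Z'$ is bounded at infinity too. Put $Z=Ae^{-ir}+Be^{ir}$ and $Z'=-iAe^{-ir}+iBe^{ir}$. Then
\[
A'=\frac{ig}{2r}(|A|^2+2|B|^2)A+\dots,\qquad B'=-\frac{ig}{2r}(|B|^2+2|A|^2)B+\dots
\]
The omitted terms are $O(r^{-2})$, or are cubic monomials times $e^{2inr}/r$ with $n\ne0$. Since $A',B'=O(1/r)$, the latter are derivatives of $O(1/r)$ functions up to $O(r^{-2})$. Integrating first for the moduli and then for the phases, we find constants $a,b$ such that
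\begin{gather}
Z=|a|e^{-i(r-\vartheta_1)}+|b|e^{i(r-\vartheta_2)}+O(1/r),\label{tail}\\
\vartheta_1=\tfrac g2(|a|^2+2|b|^2)\log r+\arg a,\qquad
\vartheta_2=\tfrac g2(|b|^2+2|a|^2)\log r-\arg b .\nonumber
\end{gather}
Integration of $[\im(\bar ZZ')]'=-r|R|^p$ gives the usual flux balance
\begin{equation}\label{flux}
|a|^2-|b|^2=\int_0^\infty|R|^pr\,dr>0 .
\end{equation}
We write $I=|a|^2+|b|^2$. The distant density rings have contrast $2|ab|/I$, which vanishes only if the core absorbs the whole incoming wave.

States with $b\neq0$ exist for all $g$ and $s$. To see this, take the solution with $R\sim\epsilon r^{|s|}$ at the origin. The quantity $E=|Z'|^2+|Z|^2-g|Z|^4/(2r)$ satisfies $|E'|\le CE/r^2$ for $r\geq1$ as long as $Z$ is small. For small $\epsilon$ it therefore stays comparable to $\epsilon^2$, and it tends to $2I$. The right side of Eq.~(\ref{flux}) is $O(\epsilon^p)$, so $|b/a|\to1$ as $\epsilon\to0$.

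To describe states without symmetry, let $H=-\Delta-1$ and $\mathcal R=(iH+0)^{-1}$, which is $-i$ times the outgoing resolvent. For $f\in L^2(S^{d-1})$ let
\[
\varphi_f(\boldsymbol x)=(2\pi i)^{-(d-1)/2}\int_{S^{d-1}}f(\boldsymbol n)e^{-i\boldsymbol n\cdot\boldsymbol x}\,d\boldsymbol n .
\]
This is the linear wave with incoming part $r^{-(d-1)/2}f(\hat{\boldsymbol x})e^{-ir}$. Our results are the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $g=0$ and $d=2$ or $3$.}

(i) \emph{For every $f\in L^2(S^{d-1})$ there is exactly one stationary state $U_f\in L^p$ with incoming pattern $f$, that is, with $U_f+\mathcal RF(U_f)=\varphi_f$.}

(ii) \emph{If $\psi(0)-U_f\in L^2$, then $\psi$ exists for all $t\geq0$, the norm $\|\psi(t)-U_f\|_2$ never increases, and $\psi(t)\to U_f$ in $L^2_{\rm loc}$ as $t\to\infty$.}

(iii) \emph{Let $\alpha,\beta\in L^2(\mathbb{R}_+\times S^{d-1})$, and consider clouds of size $L\to\infty$ with}
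\begin{equation}\label{data}
\big\|\psi_L(0)-r^{-(d-1)/2}\big[\alpha(r/L,\hat{\boldsymbol x})e^{-ir}+\beta(r/L,\hat{\boldsymbol x})e^{ir}\big]\big\|_2^2=o(L).
\end{equation}
\emph{Then for every $T>0$,}
\begin{equation}\label{select}
\int_0^T\|\psi_L(L\tau)-U_{\alpha(2\tau,\cdot)}\|_p^p\,d\tau\longrightarrow0 .
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Let $d=2$ and $g\ne0$, and let $U$ be any state (\ref{state}) with $b\ne0$. There are $\mu_*>0$ and a sequence of azimuthal orders $m\to\infty$ for which the linearization at $U$ has an exponentially localized mode growing as $e^{\lambda_mt}$, with}
\[
\lambda_m=[2\mu_*+o(1)]/m^2 .
\]
\emph{Moreover, $U$ is nonlinearly unstable under perturbations in $H^2(\mathbb{R}^2)$.}
\medskip

\emph{Zero scattering length.-} We use the monotonicity method of Minty and Browder \cite{Lions} and two known estimates. For our values of $p$, the map $f\mapsto\varphi_f$ is bounded from $L^2(S^{d-1})$ to $L^p$ (the Stein-Tomas theorem \cite{Tomas}), and $\mathcal R$ is bounded from $L^{p'}$ to $L^p$ \cite{KRS,Ev}. Here $p'=p/(p-1)$. We also have
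\begin{equation}\label{mono}
\re\big[(F(z)-F(w))\overline{(z-w)}\big]\ge c|z-w|^p,\qquad
\re\langle h,\mathcal Rh\rangle=c_d\|\hat h\|^2_{L^2(S^{d-1})},
\end{equation}
with $c,c_d>0$. The first relation is elementary. The second expresses $\re\mathcal R=\pi\delta(H)$ and extends to $L^{p'}$ by density.

By Eq.~(\ref{mono}), the map $h\mapsto F^{-1}(h)+\mathcal Rh$ from $L^{p'}$ to $L^p$ is continuous, strictly monotone and coercive. The Minty-Browder theorem says that such a map is bijective. Taking $U_f=F^{-1}(h)$ proves (i). With $h=F(U_f)-F(U_{\tilde f})$ we also obtain
\begin{equation}\label{cont}
c\|U_f-U_{\tilde f}\|_p^p\le C\|\hat h\|\,\|f-\tilde f\|-c_d\|\hat h\|^2\le C'\|f-\tilde f\|^2,
\end{equation}
where the unlabelled norms are those of $L^2(S^{d-1})$.

The difference $w=\psi-U_f$ solves $w_t+iHw+F(U_f+w)-F(U_f)=0$. The standard construction for monotone equations (frequency truncation followed by Minty's argument \cite{Lions}) gives a global solution in $C([0,\infty);L^2)\cap L^p_{t,\boldsymbol x}$. Spatial mollification commutes with $H$, which justifies the $L^2$ energy identity in this class. For two solutions it yields
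\begin{equation}\label{contr}
\|\psi(t)-\tilde\psi(t)\|_2^2+2c\int_0^t\|\psi-\tilde\psi\|_p^p\,dt'\le\|\psi(0)-\tilde\psi(0)\|_2^2 ,
\end{equation}
and in particular uniqueness. The choice $\tilde\psi=U_f$ shows that $\|w\|_2$ never increases and that $\int_0^\infty\|w\|_p^pdt<\infty$. The choice $\tilde\psi(t)=\psi(t+t_0)$ shows that $w$ is uniformly continuous in $L^2$. On any ball, the $L^2$ norm of $w(t)$ is thus uniformly continuous and $p$-integrable in time, so it tends to zero. This proves (ii).

For (iii), set $f(\tau,\boldsymbol n)=\alpha(\tau,\boldsymbol n)$ for $\tau>0$ and $f(\tau,\boldsymbol n)=i^{d-1}\beta(-\tau,-\boldsymbol n)$ for $\tau<0$. By Eqs.~(\ref{cont}) and (\ref{contr}), it is enough to treat a dense set of $f$ and, for each $f$, one family obeying Eq.~(\ref{data}). Take $f(\tau)=\int\hat f(\eta)e^{-i\eta\tau}d\eta$ with $\hat f\in C_c^\infty(\mathbb{R}\times S^{d-1})$, and define
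\[
u_L(t,\boldsymbol x)=\int e^{-i(2\eta/L+\eta^2/L^2)t}\,\varphi_{\hat f(\eta)}\big((1+\eta/L)\boldsymbol x\big)\,d\eta .
\]
This solves $u_t+iHu=0$. Stationary phase in $\boldsymbol n$ and one integration by parts in $\eta$ show that, for $r\ge1$, $u_L(0)$ differs from the profile in Eq.~(\ref{data}) by
\[
O\big(r^{-(d-1)/2}(r^{-1}+L^{-1})(1+r/L)^{-1}\big).
\]
The difference is therefore bounded in $L^2$, and we may take $\psi_L(0)=u_L(0)$. Since dilations are continuous in $L^p$, we have $u_L(L\tau)\to\varphi_{f(2\tau)}$ in $L^p$, uniformly on $[0,T]$.

Put $V(\tau)=U_{f(2\tau)}$ and $h=F(V)$. In the rest of this proof, norms and pairings refer to $(\tau,\boldsymbol x)\in[0,T]\times\mathbb{R}^d$. Choose a finite sum $\tilde h=\sum_j\chi_j(\tau)h_j(\boldsymbol x)$ with $\|h-\tilde h\|_{p'}\le\epsilon\le1$, where $\chi_j\in C_c^\infty(0,T)$ and $\hat h_j\in C_c^\infty(\mathbb{R}^d\setminus\{0\})$. The solution of $\phi_t+iH\phi=-\tilde h(t/L)$ with $\phi(0)=u_L(0)$ is
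\[
\phi(L\tau)=u_L(L\tau)-\sum_j\int\hat\chi_j(\eta)e^{-i\eta\tau}[i(H-\eta/L)+0]^{-1}h_j\,d\eta .
\]
The resolvent applied to $h_j$ is a bounded continuous $L^p$-valued function of the real energy. For energies near those contained in $h_j$ this follows by scaling from the bound on $\mathcal R$. For the other energies the multiplier is smooth on the support of $\hat h_j$. Hence $\phi\to V+\mathcal R(h-\tilde h)$ in $L^p$.

The energy identity for $\psi_L-\phi$, which vanishes initially, gives $\re\langle F(\psi_L)-\tilde h,\psi_L-\phi\rangle\le0$. Therefore
\[
c\|\psi_L-V\|_p^p\le\re\langle F(\psi_L)-\tilde h,\phi-V\rangle+\re\langle\tilde h-h,\psi_L-V\rangle .
\]
Equation~(\ref{contr}) with $\tilde\psi=0$ bounds $\|\psi_L\|_p$ independently of $L$. The right side is thus at most $C\epsilon+o(1)$, and Theorem 1 is proved.

\medskip
\emph{How can an arbitrarily weak interaction destroy this stability?} The growing modes extend to distances of order $m^2$. We will derive a limit system on that scale, find the boundary condition that the inner region imposes on it, and locate an eigenvalue by a change of sign. From now on $d=2$ and $k=g|ab|\ne0$. The Pauli matrices are denoted by $\sigma_j$.

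Consider the perturbation $r^{-1/2}e^{is\theta}[u(r)e^{im\theta+\lambda t}+\bar v(r)e^{-im\theta+\bar\lambda t}]$. The vector $Y=(u,v)^t$ satisfies
\begin{gather}
Y''+\Big(1-\frac{m^2-1/4}{r^2}\Big)Y=\mathcal WY,\label{lin}\\
\mathcal W=\frac gr\begin{pmatrix}2|Z|^2&Z^2\\ \bar Z^2&2|Z|^2\end{pmatrix}+\Big(\frac{2ms}{r^2}-i\lambda\Big)\sigma_3+O(r^{-2}).\nonumber
\end{gather}
The remainder contains all the loss terms. It is independent of $m$ and $\lambda$, and its bound holds for all $r>0$. We may replace $Z$ by the two explicit terms of Eq.~(\ref{tail}) without changing this form. We set $\lambda=2\mu/m^2$, and limits $m\to\infty$ are taken with $\mu$ in a compact set.

We will use averaging in two standard forms. Suppose that $X'=(\mathcal A+\mathcal B)X$ with $\mathcal B=K'+\mathcal E$ and $K$ small. The substitution $X=(1+K)\tilde X$ gives
\begin{equation}\label{avg}
\tilde X'=\mathcal A\tilde X+O\big(|\mathcal E|+|K|(|\mathcal A|+|\mathcal B|)\big)\tilde X .
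\end{equation}

(A) If $\mathcal A$ is anti-Hermitian, its propagator is unitary. By Gronwall's inequality, adding $\mathcal B$ changes it by $O\big(\sup|K|+\int[|\mathcal E|+|K|(|\mathcal A|+|\mathcal B|)]\big)$ whenever this quantity is small.

(B) Let $\mathcal A$ be continuous on $[z_0,\infty)$ and tend to a matrix with no imaginary eigenvalues. Let $\mathcal B$ obey a fixed bound, and let its integrals over intervals of length at most one be $O(\eta)$, with $\eta$ small. Taking $\mathcal E=K=\int_{z_0}^ze^{z'-z}\mathcal B\,dz'$ makes the error in Eq.~(\ref{avg}) uniformly $O(\eta)$. Propagators on bounded intervals then change by $O(\eta)$. So does the subspace of decaying solutions, by the roughness of exponential dichotomies \cite{Coppel}. That subspace is obtained by a contraction, so it depends analytically on analytic parameters, with locally uniform estimates.

\medskip
\emph{The far region.-} Let $\theta_j=r-\vartheta_j$, and define amplitudes by
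\begin{align*}
u&=e^{-i\theta_1}u_1+e^{i\theta_2}u_2,& u'&=-ie^{-i\theta_1}u_1+ie^{i\theta_2}u_2,\\
v&=e^{i\theta_1}v_1+e^{-i\theta_2}v_2,& v'&=ie^{i\theta_1}v_1-ie^{-i\theta_2}v_2 .
\end{align*}
For example, $u_1'+i\vartheta_1'u_1=\frac i2e^{i\theta_1}(u''+u)$, and the nonoscillating terms of this equation give
\[
u_1'=\frac\lambda2u_1+\frac{im^2}{2r^2}u_1+\frac{ig}{2r}\big[|a|^2(u_1+v_1)+2|ab|(u_2+v_2)\big]+\dots
\]
The other three amplitudes are treated in the same way. With $\rho=r/m^2$, $X_+=(v_1,u_2)^t$ and $X_-=(u_1,v_2)^t$, we obtain
\begin{equation}\label{far}
\frac{dX_\pm}{d\rho}=\mu\sigma_3X_\pm\mp\frac{i}{2\rho^2}X_\pm\mp\frac i\rho\G(X_++X_-),\qquad
\G=\frac g2\begin{pmatrix}|a|^2&2|ab|\\2|ab|&|b|^2\end{pmatrix}.
\end{equation}
For $\rho\ge\epsilon>0$, the omitted coefficients are either $O(1/m)$ or of the form $e^{in(\theta_1+\theta_2)}$, $n\neq0$, times a bounded function with bounded derivative. Since $d(\theta_1+\theta_2)/d\rho\simeq2m^2$, (B) applies for $\re\mu>0$. Thus the propagators of Eq.~(\ref{lin}) and its plane of exponentially decaying solutions converge to those of Eq.~(\ref{far}).

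We write
\[
\G=\tfrac14gI+\G_0,\qquad \G_0=k\sigma_1-\nu\sigma_3,\qquad\nu=\tfrac14g(|b|^2-|a|^2).
\]
The eigenvalues of $\G_0$ are $\pm\omega$, where $\omega=\sqrt{k^2+\nu^2}=\frac14|g|\sqrt{I^2+12|ab|^2}$. Since $0<|b|<|a|$,
\begin{equation}\label{omega}
|\nu|<\omega,\qquad \tfrac14<\frac{\omega}{|g|I}<\tfrac12 .
\end{equation}
By the \emph{eigenbasis} we mean a real, positively oriented orthonormal basis in which $\G_0=\mathrm{diag}(\omega,-\omega)$.

In the variables $e^{\mp i/(2\rho)}X_\pm$, the coupling between the two signs is $\mp i\rho^{-1}e^{\mp i/\rho}\G$. Integration by parts puts it in the form required by (A), with $K=O(\rho)$ and $\mathcal E=O(1)$. Hence the solutions of Eq.~(\ref{far}) correspond bijectively to boundary values $\xi_\pm\in\mathbb{C}^2$:
\begin{equation}\label{bv}
X_\pm=e^{\pm i/(2\rho)}\rho^{\mp i\G}\xi_\pm+O\big((1+|\mu|)\rho\,|\xi|\big)\quad\text{for small }(1+|\mu|)\rho .
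\end{equation}

\medskip
\emph{Passage through the inner region.-} Regularity at the origin becomes a condition on $\xi_\pm$.

\medskip
\noindent\textbf{Lemma 1.} \emph{There is a symmetric unitary $2\times2$ matrix $N$, with nonzero diagonal entries in the eigenbasis, with the following property. Put}
\begin{equation}\label{Nm}
N_m=m^{3igI/2}\,m^{-i\G}Nm^{-i\G}.
\end{equation}
\emph{Suppose that $(-1)^mN_m\to N_*$ along a sequence $m\to\infty$. Then Eq.~(\ref{lin}) has two regular solutions, analytic in $\mu$, whose amplitudes at $\rho=1$ converge to those of a basis of the solutions of Eq.~(\ref{far}) with $\xi_+=N_*\xi_-$. The convergence is locally uniform in $\re\mu>0$.}
\medskip

To prove this, let $h=\sqrt{\pi r/2}\,H_m^{(1)}(r)$ and $j=\re h$. We use the following classical facts \cite{Watson,Olver}. First, $|h(m)|=O(m^{1/6})$ and $|h|^2\le r/\sqrt{r^2-m^2}$ for $r>m$. Second, $rJ_m'/J_m$ decreases on $(0,m]$ to a positive value of order $m^{2/3}$, so $rj'/j\ge cm^{2/3}$ there. Third, for fixed $\eta>0$ and $r\ge(1+\eta)m$, uniformly in $m$,
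\begin{equation}\label{debye}
h=(1-m^2/r^2)^{-1/4}e^{iS}[1+O(1/r)],\qquad S=\sqrt{r^2-m^2}-m\arccos\frac mr-\frac\pi4,
\end{equation}
and $h'/h=iS'+O(1/r)$. Setting $Y=hP_++\bar hP_-$ and $Y'=h'P_++\bar h'P_-$ turns Eq.~(\ref{lin}) into
\begin{equation}\label{P}
P_+'=-\tfrac i2\mathcal W(|h|^2P_++\bar h^2P_-),\qquad P_-'=\tfrac i2\mathcal W(h^2P_++|h|^2P_-).
\end{equation}

For $r\le m$ we have $|\mathcal W|\le Cm/r^2$. The solutions of $Y'=(j'/j+\Gamma)Y$ solve Eq.~(\ref{lin}) provided that
\[
\Gamma(r)=j(r)^{-2}\int_0^rj^2(\mathcal W-\Gamma^2)\,dr'.
\]
Since $j(r')/j(r)\le(r'/r)^{cm^{2/3}}$, for large $m$ the right side is a contraction on a ball $\sup r|\Gamma|\le C'm^{1/3}$. We obtain a plane of solutions, analytic in $\mu$. They vanish to high order at the origin and so define regular perturbations. At $r=m$ they satisfy
\begin{equation}\label{turn}
P_+-P_-=-ij\Gamma Y=O(m^{-1/3})(|P_+|+|P_-|).
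\end{equation}

Next consider $m\le r\le\epsilon m^2$, where $\mathcal W=O(1/r)$. We compare Eq.~(\ref{P}) with the unitary system
\begin{equation}\label{P0}
P_\pm'=\mp\frac{i}{\sqrt{r^2-m^2}}\left[\begin{pmatrix}gI&ke^{i(\vartheta_1-\vartheta_2)}\\ke^{-i(\vartheta_1-\vartheta_2)}&gI\end{pmatrix}+\frac{ms}{r}\sigma_3\right]P_\pm .
\end{equation}
On $[m,(1+\eta)m]$ both propagators are $1+O(\sqrt\eta)$. Beyond that interval we insert Eq.~(\ref{debye}). The coefficients then differ by $O(r^{-2}+m^{-2})$ and by terms $c(r)e^{i\Theta}$, with $c=O(1/r)$, $c'=O(r^{-2})$ and $\pm\Theta\in\{2r,2S,2(r+S),2(r-S)\}$. The first three phases have derivatives bounded away from zero. The last has derivative comparable to $m^2/r^2$ and second derivative $O(m^2/r^3)$.

We can therefore apply (A) with $K=\sum ce^{i\Theta}/(i\Theta')=O(1/r+r/m^2)$ and $\mathcal E=O(r^{-2}+m^{-2})$. The error on $[(1+\eta)m,2m]$ is $O(1/m)$ for fixed $\eta$. The error on $[2m,\epsilon m^2]$ is $O(1/m+\epsilon)$, independently of $\eta$. As $\eta$ is arbitrary, the propagators on $[m,\epsilon m^2]$ differ by $O(\epsilon)+o(1)$.

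By Eq.~(\ref{turn}), the two halves of Eq.~(\ref{P0}) join at $r=m$. Put $\zeta=\pm\sqrt{r^2/m^2-1}$, $\jz=\sqrt{1+\zeta^2}$ and $q(\zeta)=\mathrm{diag}(e^{-i\vartheta_1},e^{-i\vartheta_2})P_\pm(r)$. Then
\[
q=e^{-igI\operatorname{arsinh}\zeta}\jz^{-3igI/4}Q,
\]
where $Q$ solves an equation on the whole line that contains neither $m$ nor $\mu$:
\begin{equation}\label{line}
\frac{dQ}{d\zeta}=-i\Big[\frac{k\sigma_1}{\jz}+\frac{s+\nu\zeta}{1+\zeta^2}\sigma_3\Big]Q .
\end{equation}
Its fundamental solution with $Q\sim|\zeta|^{i\G_0}$ at $-\infty$ behaves as $\sigma_1\zeta^{-i\G_0}\hat N$ at $+\infty$, with $\hat N$ unitary.

At $r=\epsilon m^2$ we have $|\zeta|\sim\epsilon m$ and $S=r+1/(2\epsilon)-m\pi/2-\pi/4+o(1)$. There, up to $o(1)$,
\[
X_+=e^{i(S-r)}e^{i(\vartheta_1+\vartheta_2)}\sigma_1q(|\zeta|),\qquad X_-=e^{-i(S-r)}q(-|\zeta|).
\]
Since $\vartheta_1+\vartheta_2=\frac32gI\log r+\text{const}$, this is the form (\ref{bv}) with $\xi_+=(-1)^mN_m\xi_-$, where $N$ is $\hat N$ times a constant phase. The map $P_-(m)\mapsto\xi_-$ is unitary and independent of $\mu$ and $\epsilon$, so we can normalize the regular solutions by prescribing $\xi_-$. We now propagate from $\rho=\epsilon$ to $\rho=1$. By Eq.~(\ref{bv}), the limiting propagator is bounded uniformly in $\epsilon$. Letting $m\to\infty$ and then $\epsilon\to0$ gives the stated convergence.

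It remains to study $\hat N$. The vector $(Q_1,\jz Q_2)$ solves a Fuchsian system with rational coefficients. Its residues at $\zeta=\pm i$ are triangular, with eigenvalues
\[
\mp\tfrac12(s\pm i\nu)\qquad\text{and}\qquad\tfrac12\pm\tfrac12(s\pm i\nu).
\]
Follow the real axis from left to right, and return along a large upper or lower semicircle. On the semicircle $\zeta^{-i\G_0}$ acquires the factor $e^{\pm\pi\G_0}$, and the change of sign of $\jz$ contributes a factor $\sigma_3$. The matrix $J=\sigma_3\sigma_1$ anticommutes with $\G_0$, so the two monodromy matrices are $Je^{\pm\pi\G_0}\hat N$. The first loop circles $i$ counterclockwise and the second circles $-i$ clockwise. The local exponents therefore give
\[
\tr\big(Je^{\pm\pi\G_0}\hat N\big)=\pm2(-1)^s\sinh\pi\nu .
\]
The sum of these identities is $\tr(J\hat N)=0$, which says that $\hat N$ is symmetric. Their difference shows that its off-diagonal entries in the eigenbasis have modulus $|\sinh\pi\nu|/\sinh\pi\omega<1$. By unitarity the diagonal entries are nonzero, and Lemma 1 is proved.

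\medskip
\emph{The decaying solutions.-} For $\mu>0$, Eq.~(\ref{far}) is invariant under $(X_+,X_-)\mapsto(\bar X_-,\bar X_+)$. Its decaying solutions thus have a basis with $X_-=\bar X_+$. The values $\xi_+$ of such solutions fill a real two-dimensional subspace $\mathcal P(\mu)\subset\mathbb{C}^2$, continuous in $\mu$. This plane is of different types at the two ends of the half-line.

\medskip
\noindent\textbf{Lemma 2.} (i) \emph{On every limit plane of $\mathcal P(\mu)$ as $\mu\to0$, the form $\im(\xi^\dagger\tilde\xi)$ vanishes.}

(ii) \emph{As $\mu\to\infty$, $\mu^{i\G}\mathcal P(\mu)$ tends to a complex line $\mathbb{C}e$. Both components of $e$ in the eigenbasis are nonzero.}
\medskip

For (i), write $X_+=e^{\mu\rho\sigma_3}(x+iy)$ with $x,y\in\mathbb{R}^2$, and normalize by $|X_+(1)|=1$. Then
\begin{equation}\label{xy}
x'=\frac{y}{2\rho^2},\qquad y'=-\frac{x}{2\rho^2}-\frac2\rho e^{-\mu\rho\sigma_3}\G e^{\mu\rho\sigma_3}x .
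\end{equation}
On $[1,1/\mu]$ we have $|y(\rho)|\le C(1+\log\rho)(1+\sup_{[1,\rho]}|x|)$. Inserting this in the first equation and using Gronwall's inequality gives, uniformly in $\mu$,
\begin{equation}\label{bounds}
x=O(1),\qquad y=O(1+\log\rho),\qquad x=x^*+O\Big(\frac{1+\log\rho}{\rho}\Big).
\end{equation}
Stars denote values at $\rho=1/\mu$, and we put $\ell=\log(1/\mu)$.

For $z=\mu\rho\ge1$, the terms with $1/\rho^2$ are an $O(\mu)$ perturbation of the system in the variable $z$. Without them $x$ is constant, and a decaying solution has $x_1=0$ and $y_1^*=2kx_2\int_1^\infty e^{-2z}dz/z$. By (B) and Eq.~(\ref{bounds}), the true solution has $x_1^*=O(\mu\ell)$ and $y_1^*=O(1)$. On the other hand, integration of Eq.~(\ref{xy}) over $[1,1/\mu]$ gives
\begin{equation}\label{log}
y_1^*=-(g|a|^2x_1^*+2kx_2^*)\,\ell+O(1).
\end{equation}
Because $k\ne0$, this forces $x_2^*=O(1/\ell)$. This step is where the divergence of $\int dr/r$ enters.

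Every limit solution at $\mu=0$ therefore has $x=O((1+\log\rho)/\rho)$ and $y=O(1+\log\rho)$. For two of them, $x\cdot\tilde y-y\cdot\tilde x$ tends to zero at infinity. This quantity is constant because $\G$ is symmetric, and it equals $\im(\xi_+^\dagger\tilde\xi_+)$ by Eq.~(\ref{bv}). This proves (i).

For (ii), use $z=\mu\rho$ and the variables $e^{\mp i/(2\rho)}X_\pm$. The coupling between the two signs is now $\mp iz^{-1}e^{\mp i\mu/z}\G$. For $z\ge z_0>0$, its integral over an interval of length at most one is $O(\min\{1/z,(1+z)/\mu\})$, which tends to zero uniformly. By (B), the decaying plane at $z_0$ converges to that of
\begin{equation}\label{coul}
\frac{dX}{dz}=(\sigma_3-i\G/z)X
\end{equation}
together with the conjugate equation. The error in Eq.~(\ref{bv}) at $z_0$ is $O(z_0)$, uniformly in $\mu\ge1$. Letting $z_0\to0$ gives the stated limit, where $z^{-i\G}e$ is the behavior at the origin of the decaying solution of Eq.~(\ref{coul}).

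If one component of $e$ vanished, this solution would be a multiple of one of the two Frobenius solutions. Substituting $X_2=e^{-z}z^{-igI/4-i\nu}W$ gives $z^2W''+(1-2i\nu-2z)zW'+k^2W=0$. Its Frobenius solutions are
\[
W=z^{\kappa}\,{}_1F_1(\kappa;1\pm2i\omega;2z),\qquad\kappa=i(\nu\pm\omega).
\]
Here $\kappa$ is imaginary and nonzero, so the asymptotics of Kummer's function \cite{Olver} make $|X_2|$ grow as $e^z/z$. Neither solution decays, and Lemma 2 is proved.

\medskip
\emph{The growing modes.-} Let $\Xi$ be the $2\times2$ complex matrix whose columns form an orthonormal real basis of $\mathcal P(\mu)$. For a symmetric unitary matrix $M$ define
\[
\Pi(\mu)=\frac{\det(\Xi-M\bar\Xi)\,\det(\Xi+M\bar\Xi)}{\det M}.
\]
This function is continuous and independent of the basis. It is real because $\bar M=M^{-1}$. It vanishes exactly when Eq.~(\ref{far}) has a nonzero decaying solution with $\xi_+=M\xi_-$ or with $\xi_+=-M\xi_-$. We now choose $M$ so that $\Pi$ changes sign.

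Take a sequence $\mu\to0$ along which $\Xi$ converges to some $\Xi_0$. By Lemma 2(i), $\Xi_0$ is unitary. Put $M_0=\Xi_0\Xi_0^t$, so that $\Xi_0=M_0\bar\Xi_0$. Equation~(\ref{Nm}) makes sense for every real $m>0$, and $\det N_m=m^{2igI}\det N$. Hence there are real numbers $m_0>0$ and $m_1=m_0e^{\pi/(gI)}$ with
\[
\det N_{m_0}=\det N_{m_1}=\det M_0 .
\]
In the eigenbasis, the first diagonal entries of $N_{m_1}$ and $N_{m_0}$ are nonzero and have ratio $-e^{-2\pi i\omega/(gI)}$. By Eq.~(\ref{omega}) this ratio is not $\pm1$. So at least one of the two matrices differs from both $M_0$ and $-M_0$, and we take it as $M$.

Then $M^{-1}M_0$ belongs to $SU(2)$ and has eigenvalues $e^{\pm i\chi}\ne\pm1$. Along our sequence $\mu\to0$,
\[
\Pi(\mu)\to\det(M^{-1}M_0-1)\det(M^{-1}M_0+1)=4\sin^2\chi>0 .
\]
For large $\mu$, Lemma 2(ii) lets us take $\Xi=(e_\mu,ie_\mu)+o(1)$, with $e_\mu=\mu^{-i\G}e$ and $|e|=1$. The number $D=\det(e_\mu,M\bar e_\mu)$ satisfies $\bar D=-D/\det M$, so
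\[
\Pi(\mu)=4D^2/\det M+o(1)=-4|D|^2+o(1).
\]
In the eigenbasis,
\[
D=M_{12}(|e_1|^2-|e_2|^2)+M_{22}e_1\bar e_2\,\mu^{-2i\omega}-M_{11}\bar e_1e_2\,\mu^{2i\omega}.
\]
This is periodic in $\log\mu$, and it does not vanish identically because $M_{11}e_1e_2\ne0$. Thus $\Pi$ is negative for some large $\mu$. It follows that $\Pi(\mu_*)=0$ for some $\mu_*>0$. At $\mu_*$ there is a decaying solution with $\xi_+=N_*\xi_-$, where $N_*$ is $M$ or $-M$.

The matrix $N_m$ is a trigonometric polynomial in $\log m$. It therefore returns arbitrarily close to $M$ at arbitrarily large real $m$. Rounding these values to integers of the appropriate parity changes $\log m$ by $O(1/m)$ and gives a sequence with $(-1)^mN_m\to N_*$.

Along this sequence, form the determinant at $\rho=1$ of two regular and two decaying solutions of Eq.~(\ref{lin}). It is analytic near $\mu_*$. By Lemma 1 and (B), it converges uniformly there to the corresponding determinant for Eq.~(\ref{far}). The limit vanishes at $\mu_*$. It does not vanish identically, since analytic continuation in $\re\mu>0$ would then give $\Pi\equiv0$. Hurwitz's theorem provides zeros $\mu_m\to\mu_*$, and $\lambda_m=2\mu_m/m^2$ are the required eigenvalues.

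Finally, $U$ and all its derivatives are bounded, and the nonlinearity is polynomial. The time-one map for $\psi-U$ is therefore smooth near zero in $H^2(\mathbb{R}^2)$. We have shown that its derivative at zero has spectral radius greater than one. A fixed point of a $C^2$ map with this property is Lyapunov unstable (Theorem 5.1.5 of Ref.~\cite{Henry}). This completes the proof of Theorem 2.

\medskip
\emph{Experimental consequences.-} At zero scattering length there is no need to imprint the exact stationary profile. By Eq.~(\ref{select}), any large converging wave of the form (\ref{data}) builds the state determined by its instantaneous incoming pattern, whatever its outgoing part. For $g=0$ this proves the selection law of Refs.~\cite{P14,P15,P17}, in the mean sense of Eq.~(\ref{select}).

It also gives the lifetime of the truncated states of Ref.~\cite{AP} at $g=0$. For a radial or vortex state $U$, the function $U+\mathcal RF(U)$ is a regular Helmholtz solution with the same symmetry, so $U$ is one of the $U_f$. Cutting it at radius $L$ gives data (\ref{data}) in which $\alpha$ and $\beta$ are step functions of $r/L$. To leading order in $L$, the core therefore persists unchanged until $t=L/2$ and then disappears. This is the time that an atom of the incoming wave takes to travel from the edge to the center. The number of atoms obeys $d\mathcal N/dt=-2\|\psi\|_p^p$, so the flux balance gives, at fixed $t/L$,
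\[
\frac{\mathcal N(t)}{\mathcal N(0)}\longrightarrow1-\frac{|a|^2-|b|^2}{|a|^2+|b|^2}\,\min\Big\{\frac{2t}{L},1\Big\}.
\]

For $g\ne0$, Theorem 2 contradicts the conclusion of Ref.~\cite{P16} that nonlinear absorption makes Bessel vortices completely stable below a threshold. It is compatible with the steady propagation seen in simulations. The modes found here decay over distances $m^2/\mu_*$ and grow over times $m^2/(2\mu_*)$, so a computation on a smaller domain or over a shorter time is not expected to detect them. We have not determined the largest growth rate. Equation~(\ref{log}) suggests, but does not prove, that it is exponentially small in $1/|g|$ for weak interactions, which would look like a threshold in numerical data.

Perfectly absorbing planar states ($b=0$) and three-dimensional states with $g\ne0$ are not covered by our theorems. In the other cases the question of Ref.~\cite{AP} is answered. The azimuthal instability is truly absent when the scattering length vanishes, and in the plane it is present as soon as the scattering length does not.

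\end{document}
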